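# A short proof of the sharp local Hardy space bounds for multilinear pseudo-differential operators of type (0,0)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Miyachi and Tomita determined the orders $m$ for which all $N$-linear pseudo-differential operators with symbols in $S^m_{0,0}$ map $h^{p_1}\times\dots\times h^{p_N}$ to $h^p$. We give a short, self-contained proof of the full theorem, including all endpoints. Sufficiency comes from a convolution estimate, an integration by parts and a pointwise inequality of Hedberg type. Necessity comes from one explicit multiplier with a quadratic phase.

## 1. Introduction

### The theorem

Write $\xi=(\xi_1,\dots,\xi_N)\in(\mathbb R^n)^N$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. For $f_1,\dots,f_N\in\mathcal S(\mathbb R^n)$ put

$$
T_\sigma(f_1,\dots,f_N)(x)=(2\pi)^{-Nn}\int e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\xi)\prod_{j=1}^N\widehat f_j(\xi_j)\,d\xi .
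$$

For a positive weight $w(\xi)$, let $S(w)$ be the class of smooth $\sigma$ with $|\partial_x^\alpha\partial_\xi^\beta\sigma(x,\xi)|\le C_{\alpha\beta}\,w(\xi)$ for all $\alpha,\beta$. The Hörmander class is $S^m_{0,0}=S(\langle\xi\rangle^m)$.

Take $\phi\in\mathcal S$ with $\int\phi=1$, and set

$$
\phi_t=t^{-n}\phi(\cdot/t),\qquad M_\phi f=\sup_{0<t<1}|\phi_t*f|,\qquad \|f\|_{h^r}=\|M_\phi f\|_r\quad(0<r\le\infty).
$$

Taking the supremum over all $t>0$ gives $\|f\|_{H^r}$. The $bmo$ norm of $f$ is the supremum of its mean oscillations over cubes of volume at most 1, plus the supremum of the means of $|f|$ over cubes of volume at least 1. As in [9], "bounded" means that the norm inequality holds for all Schwartz inputs belonging to the given spaces.

For $0<p,p_1,\dots,p_N\le\infty$ let

$$
m_*=\min\Big\{\frac np,\frac n2\Big\}-\sum_{j=1}^N\max\Big\{\frac n{p_j},\frac n2\Big\}.
$$

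**Theorem 1** (Kato–Miyachi–Tomita [9]). *Let $N\ge2$, $0<p,p_1,\dots,p_N\le\infty$, $1/p\le\sum_j1/p_j$ and $m\in\mathbb R$. Then*

$$
T_\sigma:h^{p_1}\times\dots\times h^{p_N}\to h^p \tag{1}
$$

*is bounded for every $\sigma\in S^m_{0,0}$ if and only if $m\le m_*$. If $m\le m_*$, each $h^{p_j}$ with $p_j=\infty$ may be replaced by $bmo$.*

The same proof gives the two refinements stated in [9].

**Theorem 2** ([9]).

(a) *With $N$ and the exponents as in Theorem 1, suppose that $p<\infty$, $m_j>-\max\{n/p_j,n/2\}$ for all $j$, and $\sum_jm_j=m_*$. Then (1) and its $bmo$ variant hold for all $\sigma\in S(\prod_j\langle\xi_j\rangle^{m_j})$.*

(b) *Let $N\ge1$, $0<p,p_1,\dots,p_N\le\infty$ and $m>m_*$. There is an $x$-independent $\sigma\in S^m_{0,0}$ such that $T_\sigma$ is not bounded from $H^{p_1}\times\dots\times H^{p_N}$ to $L^p$, nor to $BMO$ when $p=\infty$.*

### Previous proofs

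Miyachi and Tomita [11] settled the case $N=2$, $1/p=1/p_1+1/p_2$, with target $bmo$ when $p=\infty$. The full theorem is due to [9].

The sufficiency proof in [9] cuts the symbol into unit frequency cubes, expands each piece in a Fourier series, and decomposes the coefficients again. It then applies two lattice inequalities, one based on a Lorentz-space convolution estimate and the other on Hilbert's inequality. The passage to Hardy spaces uses the sharp Wiener amalgam embeddings of [1, 4].

The necessity proof in [9] has three cases. It uses Wainger's trigonometric series [13], Khintchine's inequality, the closed graph theorem and duality. Complex interpolation then gives the remaining exponents.

Kato [7] reproved sufficiency for symbols of limited smoothness, again using those lattice inequalities and embeddings. Shida [12] proved a Besov space version, which uses the same embeddings and implies sufficiency for part of the range of exponents. I know of no earlier proof of the whole theorem simpler than that of [9].

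### What is new

The contribution is the proof, which uses none of the tools just listed.

| Step | In [9] | Here |
|---|---|---|
| Critical estimate | Two lattice inequalities | One absolutely convergent dyadic sum for all $p$ (Lemma 3) |
| Treatment of the symbol | Three successive decompositions | Integration by parts and Fourier inversion (Lemma 4) |
| Hardy spaces | Cited embedding theorems | Direct proof from the maximal function (Lemma 5) |
| Necessity | Three cases, then interpolation | One explicit multiplier for all exponents (Section 3) |

Several ingredients have precedents. The use of $L^2$-based amalgam norms for this problem, and Lemma 5(a), come from [8]. Young's inequality on dyadic blocks appears in lattice form in [12]. Summability over scales in the bilinear $L^2\times L^2$ case was observed in [5]. Lemma 5(b) adapts Hedberg's argument [6]. Oscillating multipliers are the classical counterexamples in the linear theory [10, 13].

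### Facts used

Besides Plancherel's theorem and the inequalities of Hölder, Minkowski, Young and Hausdorff–Young, we use only the following textbook facts.

* The quasinorms of $h^r$ and $H^r$ do not depend on $\phi$, up to equivalence [2, 3].
* For $1<r\le\infty$ both are equivalent to the $L^r$ norm, by the Hardy–Littlewood maximal theorem.
* $\|f\|_{L^2(Q)}\lesssim\|f\|_{bmo}$ for unit cubes $Q$, by the John–Nirenberg inequality.
* For $t>0$, the operator $e^{it|D|^2}$ is convolution with a function of constant modulus $(4\pi t)^{-n/2}$.

Note also that $|f|\le M_\phi f$ for $f\in\mathcal S$, so $\|f\|_r\le\|f\|_{h^r}\le\|f\|_{H^r}$.

## 2. Sufficiency

In Lemmas 3 and 4 we fix $N\ge2$, $2\le q\le\infty$ and $\delta>0$, and put

$$
w(\xi)=\langle\xi\rangle^{n/q}\prod_{j=1}^N\langle\xi_j\rangle^{-n/2}\Big(\frac{\langle\xi_j\rangle}{\langle\xi\rangle}\Big)^{\delta}.
$$

Theorem 1 needs only $\delta=n/2$, for which $w(\xi)=\langle\xi\rangle^{n/q-Nn/2}$.

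### Multipliers without smoothness

**Lemma 3.** *If $a=a(\xi)$ is measurable and $|a|\le w$, then for $g_j\in\mathcal S$*

$$
\|T_a(g_1,\dots,g_N)\|_q\le C\prod_j\|g_j\|_2,
$$

*with $C$ independent of $a$.*

*Proof.* The letters $R,R_j,K$ denote numbers in $\{1,2,4,\dots\}$. Put

$$
G_{j,K}=|\widehat g_j|\,\mathbf 1_{\{K\le\langle\cdot\rangle<2K\}},\qquad e_j(K)=\|G_{j,K}\|_2 .
$$

By Plancherel's theorem, $\|e_j\|_{\ell^2}\approx\|g_j\|_2$.

Split $a$ into its restrictions to the sets $\{R_j\le\langle\xi_j\rangle<2R_j\text{ for all }j\}$. Fix one piece, and let $R=R_i$ be the largest of the $R_j$. On this piece $\langle\xi\rangle\approx R$. So the corresponding part of $T_a(g_1,\dots,g_N)$ has Fourier transform dominated by a constant times

$$
R^{n/q}\Big(\prod_jR_j^{-n/2}(R_j/R)^\delta\Big)\;G_{1,R_1}*\dots*G_{N,R_N}.
$$

Hölder's inequality gives

$$
\|G_{i,R}\|_{q'}\lesssim R^{n/2-n/q}e_i(R),\qquad \|G_{j,R_j}\|_1\lesssim R_j^{n/2}e_j(R_j)\quad(j\ne i).
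$$

By the Hausdorff–Young and Young inequalities, this part therefore has $L^q$ norm $\lesssim\prod_j(R_j/R)^\delta e_j(R_j)$. Summing over the pieces,

$$
\|T_a(g_1,\dots,g_N)\|_q\lesssim\sum_R\prod_jE_j(R),\qquad E_j(R)=\sum_{K\le R}(K/R)^\delta e_j(K).
$$

Each $E_j$ is the convolution of $e_j$ with a summable geometric sequence, so

$$
\|E_j\|_{\ell^\infty}\le\|E_j\|_{\ell^2}\lesssim\|g_j\|_2 .
$$

Apply Cauchy–Schwarz to $E_1E_2$ and bound the other factors in $\ell^\infty$. ∎

The last sentence is the only place where we use $N\ge2$.

### Localization

For $k\in\mathbb Z^n$ let $Q_k=k+[0,1)^n$, and write

$$
\|f\|_{q,r}=\big\|\big(\|f\|_{L^q(Q_k)}\big)_{k\in\mathbb Z^n}\big\|_{\ell^r}.
$$

**Lemma 4.** *Let $\sigma\in S(w)$, $0<p,p_1,\dots,p_N\le\infty$ and $1/p\le\sum_j1/p_j$. Then for $f_j\in\mathcal S$*

$$
\|T_\sigma(f_1,\dots,f_N)\|_{q,p}\lesssim\prod_j\|f_j\|_{2,p_j}.
$$

*Proof.* Let $\rho=\min\{1,p_1,\dots,p_N\}$ and fix an integer $L$ with $2L\rho>n$. Take $\chi\in C_c^\infty$ equal to 1 on $Q_0$.

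Put $g_j=\langle\cdot\rangle^{-2L}f_j$, so that $\widehat f_j=(1-\Delta)^L\widehat g_j$. Integration by parts in $\xi$ gives

$$
\chi\,T_\sigma(f_1,\dots,f_N)=T_\tau(g_1,\dots,g_N),
$$

where

$$
\tau(x,\xi)=\chi(x)\,e^{-ix\cdot\sum_j\xi_j}\,\Big(\prod_j(1-\Delta_{\xi_j})^L\Big)\Big[e^{ix\cdot\sum_j\xi_j}\sigma(x,\xi)\Big].
$$

This symbol is a finite linear combination of terms $\chi(x)x^\gamma\partial_\xi^\beta\sigma(x,\xi)$. Thus it vanishes for $x\notin\operatorname{supp}\chi$, and all its $x$-derivatives are $O(w(\xi))$. Hence

$$
a_\zeta(\xi):=\int e^{-ix\cdot\zeta}\tau(x,\xi)\,dx
\qquad\text{satisfies}\qquad
|a_\zeta(\xi)|\lesssim\langle\zeta\rangle^{-n-1}w(\xi).
$$

By Fourier inversion and Fubini's theorem,

$$
T_\tau(g_1,\dots,g_N)(x)=(2\pi)^{-n}\int e^{ix\cdot\zeta}\,T_{a_\zeta}(g_1,\dots,g_N)(x)\,d\zeta .
$$

Minkowski's inequality and Lemma 3 now give the case $k=0$ of

$$
\|T_\sigma(f_1,\dots,f_N)\|_{L^q(Q_k)}\lesssim\prod_jA_j(k),\qquad A_j(k)=\|\langle\cdot-k\rangle^{-2L}f_j\|_2 . \tag{2}
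$$

The general case follows by translation, with the same constant, because $\sigma(x+k,\xi)$ obeys the same bounds as $\sigma$.

Next,

$$
A_j(k)\lesssim\sum_{l\in\mathbb Z^n}\langle l\rangle^{-2L}\|f_j\|_{L^2(Q_{k+l})}.
$$

Since $\|\cdot\|_{\ell^{p_j}}^\rho$ is subadditive and $\sum_l\langle l\rangle^{-2L\rho}<\infty$, we get $\|A_j\|_{\ell^{p_j}}\lesssim\|f_j\|_{2,p_j}$.

Finally, take the $\ell^p$ quasinorm in (2). Because $1/p\le\sum_j1/p_j$, Hölder's inequality and the nesting of the $\ell^r$ spaces give $\|\prod_jA_j\|_{\ell^p}\le\prod_j\|A_j\|_{\ell^{p_j}}$. ∎

### Hardy spaces

**Lemma 5.** *Let $0<r\le\infty$ and $s=\max\{n/r-n/2,\,0\}$.*

(a) *For bounded measurable $u$ we have $\|u\|_{h^r}\lesssim\|u\|_{\max\{r,2\},\,r}$.*

(b) *There is a smooth function $b>0$ on $\mathbb R^n$ such that $|\partial^\beta(1/b)(y)|\le C_\beta\langle y\rangle^{s}$ for all $\beta$, and*

$$
\|b(D)f\|_{2,r}\lesssim\|f\|_{h^r}\qquad(f\in\mathcal S).
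$$

*If $r=\infty$, the right side may be replaced by $\|f\|_{bmo}$.*

*Proof.* (a) Put $q=\max\{r,2\}$ and take $\phi$ supported in the unit ball. On $Q_k$, the function $M_\phi u$ depends only on the values of $u$ in the concentric triple cube $3Q_k$. By Hölder's inequality and the maximal theorem,

$$
\|M_\phi u\|_{L^r(Q_k)}\le\|M_\phi(u\mathbf 1_{3Q_k})\|_q\lesssim\|u\|_{L^q(3Q_k)}.
$$

Now take the $\ell^r$ quasinorm in $k$.

(b) If $r\ge2$, take $b=1$ and use Hölder's inequality on each $Q_k$, or John–Nirenberg in the case of $bmo$.

Let $r<2$, so that $s>0$. This time choose $\phi$ with $\widehat\phi\ge0$, $\widehat\phi(y)=1$ for $|y|\le1$, and $\widehat\phi(y)=0$ for $|y|\ge2$. Define

$$
b(y)=\int_0^1t^s\,\widehat\phi(ty)\,\frac{dt}t,
\qquad\text{so that}\qquad
b(D)f=\int_0^1t^s\,\phi_t*f\,\frac{dt}t .
$$

For $0<t<1$, the factor $\widehat\phi(ty)$ equals 1 if $t\le1/\langle y\rangle$, and it vanishes with all its derivatives if $t\ge3/\langle y\rangle$. Hence $b(y)\gtrsim\langle y\rangle^{-s}$ and $|\partial^\beta b(y)|\lesssim\langle y\rangle^{-s}$. The quotient rule gives the stated bounds on $1/b$.

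Choose $\eta\in\mathcal S$ with $\widehat\eta$ compactly supported and $|\eta|\ge1$ on $Q_0$; a multiple of a dilate of $\phi$ will do. Put $\lambda_k=\|\eta(\cdot-k)M_\phi f\|_r$. Then

$$
\int_{Q_k}(M_\phi f)^r\le\lambda_k^r,\qquad\sum_k\lambda_k^r\lesssim\|f\|_{h^r}^r. \tag{3}
$$

For $0<t<1$, the Schwartz function $v=\eta(\cdot-k)\,(\phi_t*f)$ has Fourier support in a ball of radius $C/t$. Therefore

$$
\|v\|_\infty\le\|\widehat v\|_1\lesssim t^{-n/2}\|v\|_2\le t^{-n/2}\|v\|_\infty^{1-r/2}\|v\|_r^{r/2}.
$$

Rearranging gives Nikol'skii's inequality $\|v\|_\infty\lesssim t^{-n/r}\|v\|_r$. Since $\|v\|_r\le\lambda_k$, we have $|\phi_t*f|\lesssim t^{-n/r}\lambda_k$ on $Q_k$.

Consequently, for $x\in Q_k$,

$$
|b(D)f(x)|\lesssim\int_0^\infty t^s\min\{M_\phi f(x),\,t^{-n/r}\lambda_k\}\,\frac{dt}t
=\Big(\frac1s+\frac2n\Big)\,M_\phi f(x)^{r/2}\,\lambda_k^{1-r/2}.
$$

To evaluate the integral, split it where the two entries of the minimum agree and use $s-n/r=-n/2$. If either entry is zero, both sides of the equality vanish.

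Square, integrate over $Q_k$ and use the first part of (3). This gives $\|b(D)f\|_{L^2(Q_k)}\lesssim\lambda_k$. The second part of (3) finishes the proof. ∎

### Proof of sufficiency in Theorem 1

Let $m\le m_*$ and $\sigma\in S^m_{0,0}$. Put $q=\max\{p,2\}$, and let $s_j,b_j$ be given by Lemma 5 with $r=p_j$. Note that $s_j\ge0$ and

$$
m_*+\sum_js_j=\frac nq-\frac{Nn}2 .
$$

Set $\widetilde\sigma(x,\xi)=\sigma(x,\xi)/\prod_jb_j(\xi_j)$, so that

$$
T_\sigma(f_1,\dots,f_N)=T_{\widetilde\sigma}\big(b_1(D)f_1,\dots,b_N(D)f_N\big).
$$

By Leibniz's rule, every derivative of $\widetilde\sigma$ is bounded by a constant times

$$
\langle\xi\rangle^m\prod_j\langle\xi_j\rangle^{s_j}\le\langle\xi\rangle^{n/q-Nn/2}.
$$

Thus $\widetilde\sigma\in S(w)$ with $\delta=n/2$. The function $T_\sigma(f_1,\dots,f_N)$ is bounded, and $b_j(D)f_j\in\mathcal S$. Lemmas 5(a), 4 and 5(b), in that order, give

$$
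\|T_\sigma(f_1,\dots,f_N)\|_{h^p}
\lesssim\|T_\sigma(f_1,\dots,f_N)\|_{q,p}
\lesssim\prod_j\|b_j(D)f_j\|_{2,p_j}
\lesssim\prod_j\|f_j\|_{h^{p_j}}. \tag{4}
$$

If $p_j=\infty$, Lemma 5(b) allows $\|f_j\|_{bmo}$ in the last product. ∎

### Proof of Theorem 2(a)

Define $q$, $s_j$ and $\widetilde\sigma$ in the same way. The numbers $\delta_j=m_j+s_j+n/2$ are positive and sum to $n/q$. The derivatives of $\widetilde\sigma$ are bounded by constants times

$$
\prod_j\langle\xi_j\rangle^{m_j+s_j}
=\langle\xi\rangle^{n/q}\prod_j\langle\xi_j\rangle^{-n/2}\Big(\frac{\langle\xi_j\rangle}{\langle\xi\rangle}\Big)^{\delta_j}.
$$

So $\widetilde\sigma\in S(w)$ with $\delta=\min_j\delta_j$, and (4) applies again. ∎

## 3. Necessity

We prove Theorem 2(b). It implies the "only if" part of Theorem 1, because the inputs and outputs below are Schwartz functions, for which $\|f\|_r\le\|f\|_{h^r}\le\|f\|_{H^r}$.

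The idea is that $e^{i|y|^2/R}$ has uniformly bounded derivatives on $|y|\approx R$, yet as a multiplier it spreads a bump of width $1/R$ to width 1. A symbol in $S^m_{0,0}$ can therefore focus any input, or spread the output, at no cost in the order.

**Spreading a bump.** Let $U_R=e^{i|D|^2/R}$. Fix $0\ne h\in\mathcal S$ and put $u=U_R[h(R\,\cdot)]$. Plancherel's theorem and the formula for the modulus of the kernel give

$$
\|u\|_2=R^{-n/2}\|h\|_2,\qquad\|u\|_\infty\lesssim R^{n/2}\|h(R\,\cdot)\|_1\lesssim R^{-n/2}.
$$

For $r>2$ use $\|u\|_r\le\|u\|_2^{2/r}\|u\|_\infty^{1-2/r}$, and for $r<2$ use $\|u\|_2^2\le\|u\|_\infty^{2-r}\|u\|_r^r$. We obtain

$$
\|u\|_r\lesssim R^{-n/2}\quad(2<r\le\infty),\qquad\|u\|_r\gtrsim R^{-n/2}\quad(0<r<2), \tag{5}
$$

with constants independent of $R$.

**The multiplier.** Put $\varepsilon_0=1$ if $p<2$, and $\varepsilon_0=0$ otherwise. For $1\le j\le N$ put $\varepsilon_j=1$ if $p_j>2$, and $\varepsilon_j=0$ otherwise. Let

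$$
\Phi(\xi)=\varepsilon_0|\xi_1+\dots+\xi_N|^2-\sum_{j=1}^N\varepsilon_j|\xi_j|^2 .
$$

Choose $\psi\in C_c^\infty(\{1/2<|y|<4\})$ with $\psi=1$ on $\{1\le|y|\le2\}$, and define

$$
\sigma(\xi)=\sum_{R\in\{1,8,8^2,\dots\}}R^m\,e^{i\Phi(\xi)/R}\prod_{j=1}^N\psi(\xi_j/R).
$$

The terms have disjoint supports. On the support of the term indexed by $R$ we have $\langle\xi\rangle\approx R$. Since $\Phi$ is quadratic, all derivatives of $\Phi/R$ of positive order are bounded there, uniformly in $R$. Hence $\sigma\in S^m_{0,0}$.

**The inputs.** Take $0\ne g\in\mathcal S$ with $\widehat g$ supported in $\{1\le|y|\le2\}$. Then $g\in H^r$ for every $r>0$. Indeed, with $\phi$ as in the proof of Lemma 5(b), the functions $\phi_t*g$ vanish for $t\ge2$ and form a bounded subset of $\mathcal S$ for $0<t<2$. By scaling, $\|g(R\,\cdot)\|_{H^r}=R^{-n/r}\|g\|_{H^r}$.

For $R\in\{1,8,8^2,\dots\}$ let $f_j=U_R^{\varepsilon_j}[g(R\,\cdot)]$. Using scaling if $p_j\le2$ and (5) if $p_j>2$, we get

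$$
\|f_j\|_{H^{p_j}}\lesssim R^{-\max\{n/p_j,\,n/2\}}. \tag{6}
$$

**The output.** On the support of $\prod_j\widehat f_j(\xi_j)$ we have $\sigma=R^me^{i\Phi/R}$. The phases of the inputs cancel, leaving the exact identity

$$
T_\sigma(f_1,\dots,f_N)=R^m\,U_R^{\varepsilon_0}\big[g^N(R\,\cdot)\big].
$$

Using scaling if $p\ge2$, and (5) with $h=g^N$ if $p<2$, we get

$$
\|T_\sigma(f_1,\dots,f_N)\|_p\gtrsim R^{\,m-\min\{n/p,\,n/2\}}. \tag{7}
$$

For $p=\infty$, (7) also holds for the $BMO$ norm, since that norm is dilation invariant and $g^N$ is not constant.

If $T_\sigma$ were bounded, (6) and (7) would give $R^{m-m_*}\lesssim1$ for arbitrarily large $R$. This is false when $m>m_*$. Theorems 1 and 2 are proved. ∎
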